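# Exact confidence bounds for nonlinear functionals at and away from first order degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squared distances, products of means and many other smooth functionals have points at which their gradient vanishes. Near such points the usual pivots lose their calibration, and the available remedies only bound the coverage from below. We show that the calibration can be exact. For every polynomial of a Gaussian mean in a Hilbert space, we construct confidence bounds whose error probabilities equal the nominal level for all means and all unknown covariance operators. A fixed number of observations suffices. The expected length is of the order of the standard deviation of an unbiased estimator, and in the regular case the bounds can be brought arbitrarily close to the Wald bounds. Applied to a sequential estimator, the construction gives self-normalized intervals for time series whose coverage converges to the nominal level uniformly over degenerate and regular parameters. For U-statistics with a bounded kernel it gives exact finite sample coverage under every distribution, with length of order $1/n$ in the degenerate case and $1/\sqrt n$ otherwise.

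**AMS subject classification:** Primary 62F25, 62G15; Secondary 62M10.

## 1 Introduction

Many statistical questions concern the size of a nonlinear functional $\psi=\phi(\theta)$ of a parameter which is itself easy to estimate. Examples are the squared distance between the means or covariance operators of two functional time series, the maximum mean discrepancy between two distributions [8], and the product of two coefficients in mediation analysis. In each of these, the gradient of $\phi$ vanishes at a point of particular interest. The rate of convergence and the shape of the limit law change near that point, and the data cannot tell how close it is.

This paper asks whether confidence bounds for $\psi$ can have exactly their nominal error probabilities, at, near and away from such a point, while keeping the usual order of length. We answer this question affirmatively.

For dependent data, the standard route to a pivot is self-normalization [13, 15]. Dette, Kokot and Volgushev [6] adapted it to relevant hypotheses $H_0:\psi\le\Delta$. Van Delft and Dette [5] developed it for spectral density operators and their eigenelements, and Bastian [2] recently treated the supremum norm. The idea of [5] is that the path of a sequential estimator supplies its own scale, so that a ratio of two homogeneous functionals of this path is free of nuisance parameters. The resulting tests attain their level on the boundary of the hypothesis provided that a first order variance is positive. This excludes $\Delta=0$ and gives no uniformity near it.

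For degenerate problems, valid intervals have been obtained by adding noise of order $n^{-1/2}$ [18, 21], by bounding the curvature of the null hypothesis [1], or by using least favourable critical values [3, 16]. These methods guarantee at least the nominal coverage. Verdinelli and Wasserman [18, 19] state as an unsolved problem the construction of an interval for a quadratic functional whose coverage converges uniformly to the nominal level, with length $1/n$ at the null and $1/\sqrt n$ away from it. The closest recent work points to a negative answer. Bei and Navjeevan [3] prove an impossibility theorem for quantile-unbiased estimation near a degenerate point, and conclude that asymptotically similar intervals do not exist there. For functionals with kinks, impossibility was established by Hirano and Porter [9]. The connection between median unbiasedness and valid intervals is studied in [11].

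Exact results are confined to special cases, such as the unbiased tests of Hodges and Lehmann [10]. For the product of two normal means, the nearly similar test of [7] concerns the single value $\psi=0$. Wijsman [20] and Linnik [12] obtained similar tests in finite-dimensional exponential families by adding an unbiased estimator of zero to the level. We use their principle. The difficulty is to choose this estimator so that the tests are powerful, stay in $[0,1]$ and are monotone in $\Delta$, without knowledge of the covariance.

Our contribution has four parts.

(i) For every polynomial of degree $p$ of a Gaussian mean, in any dimension and with unknown covariance, $3p(p+1)$ observations give exact confidence bounds. The associated tests of $\psi\le\Delta$ are unbiased.

(ii) Following [5], we apply the construction to a sequential estimator. This gives uniformly asymptotically similar intervals for time series, without estimation of a long-run covariance. In particular, quantile-unbiased estimators do exist in the setting of [3] (see Remark 2.1).

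(iii) For U-statistics with a bounded kernel, the coverage is exact in finite samples under every distribution. Together with (i) and (ii), this solves the problem of [18, 19] for the squared mean and for kernel discrepancies. Their variable importance parameters, which involve nonparametric regression functions, are not covered.

(iv) The first order cost of exactness in the regular case can be made arbitrarily small.

Besides the ideas already named, we use Stein's equation [4, 17] and the splitting of a Gaussian vector by adding and subtracting noise, as in [14].

Section 2 states the problem. Section 3 presents a general theorem on which all our intervals are built, and applies it to Gaussian samples and time series. Section 4 contains the distribution-free result. The general theorem is proved in Section 5, and the remaining proofs are given in Appendices A and B.

## 2 Exact bounds for nonlinear functionals

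### 2.1 Notation

We write $N$ for a standard normal variable, $\Phi$ for its distribution function and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$. Put $\langle h\rangle=(1+h^2)^{1/2}$ for $h\in\mathbb R$. Weak convergence is denoted by $\Rightarrow$. The letter $c$ stands for positive constants which may change from line to line.

Let $\mathcal H$ be a separable real Hilbert space. A map $b:\mathcal H^p\to\mathbb R$ is $p$-affine if it is affine in each argument. A continuous polynomial of degree at most $p$ has the form $\phi(y)=\sum_{l=0}^pA_l(y,\dots,y)$, with bounded symmetric $l$-linear forms $A_l$. Its *polar form* is
$$b(y_1,\dots,y_p)=\sum_{J\subseteq\{1,\dots,p\}}\binom p{|J|}^{-1}A_{|J|}(y_J),\qquad y_J=(y_j)_{j\in J}.$$
This is the unique symmetric $p$-affine map with $b(y,\dots,y)=\phi(y)$. Multilinear forms on $\mathbb R^m$ are identified with tensors and carry the Euclidean norm $\|\cdot\|$.

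### 2.2 Relevant hypotheses and exact bounds

Fix $\alpha\in(0,1/2)$. We call possibly randomized statistics $L\le R$ *exact* in a model if, under every distribution in the model and for every $\Delta\in\mathbb R$,
$$\operatorname{sign}\big(\mathbb P(L>\Delta)-\alpha\big)=\operatorname{sign}(\psi-\Delta)=-\operatorname{sign}\big(\mathbb P(R<\Delta)-\alpha\big),\tag{2.1}$$
where $\operatorname{sign}0=0$. Taking $\Delta=\psi$ gives
$$\mathbb P(L>\psi)=\mathbb P(R<\psi)=\alpha,\qquad \mathbb P(L\le\psi\le R)=1-2\alpha.$$
Thus $L$ and $R$ are quantile-unbiased. Rejecting $H_0:\psi\le\Delta$ when $L>\Delta$ is an unbiased test, with size $\alpha$ at every boundary point.

To see the difficulty, let $\psi=\|\theta\|^2$ and $\hat\theta=\theta+W/\sqrt n$. Then
$$\|\hat\theta\|^2-\psi=2\langle\theta,W\rangle/\sqrt n+\|W\|^2/n .$$
A self-normalizer removes a common factor from the two terms. Their relative size remains, and it depends on $\sqrt n\,\theta$, which cannot be estimated consistently.

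We also want to retain the usual interval where it is valid. Let $U$ be an estimator with asymptotic standard deviation $\sigma_n$, and let $\beta>0$. We call the bounds *$\beta$-efficient* if
$$\limsup_{n\to\infty}\mathbb P\big(|L-U+z_{1-\alpha}\sigma_n|+|R-U-z_{1-\alpha}\sigma_n|>\beta\sigma_n\big)\le\beta .$$

**Remark 2.1.** The impossibility theorem of [3] assumes that the limiting distribution functions of the estimation error have a slope at zero which is bounded below, uniformly in the local parameter. In the example above, the spread of the error grows with $\sqrt n\,\theta$, so this assumption is restrictive. Our results are compatible with that theorem. They show that it fails without the slope assumption.

## 3 Methodology

Let $F$ be the distribution function
$$F(x)=\{1+2\exp(-2\operatorname{arsinh}x)\}^{-1}.$$
For $\delta\in(0,1]$ put $G(h)=F((h-z)/\delta)$, where $z$ is determined by $\mathbb E\,G(N)=\alpha$. As $\delta\to0$ we have $z\to z_{1-\alpha}>0$. We choose $\delta_0$ such that $z\ge0$ for $\delta\le\delta_0$, and assume $\delta\le\delta_0$ from now on. Define
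$$f(h)=\int_0^\infty\big(G(h+t)-\alpha\big)e^{-ht-t^2/2}\,dt.\tag{3.1}$$
This is the bounded solution of Stein's equation $hf(h)-f'(h)=G(h)-\alpha$, and it is positive (Lemma B.1).

All our intervals are built from an estimator $U$, a self-normalizer $S>0$ and a random split of the data. The split is described by a random element $u$ independent of the data, and $\mathbb E_u$ denotes integration over $u$ alone. One part of the split gives an estimator $D$. The other gives an estimator $U^u$ and a self-normalizer $S^u>0$.

**Assumption 3.1.**

A.1 For each fixed $u$, the statistic $D$ has expectation $\psi$ and is independent of $(U^u,S^u)$.

A.2 $\mathbb E_uD=\mathbb E_uU^u=U$.

Consider the ratios
$$\xi=\frac{D-U}S,\qquad\eta=\frac{U^u-U}S,\qquad\rho=\frac{S^u}S,$$
and let $Q$ be their joint law given the data. For $\kappa\in[0,1]$, let $Q_\kappa$ be the law of $(\Lambda/\delta,-\delta\Lambda,1)$, where $\Lambda$ is centered normal with variance $\kappa/(1+\delta^2)$.

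**Assumption 3.2.** For constants $M$ and $\varepsilon$, one of the following conditions holds almost surely.

B.1 $|\xi|+|\eta|\le\varepsilon$, $\rho\le M$ and $\mathbb E_u\rho^{-3}\le M$.

B.2 $\mathbb E_u(|\xi|+|\eta|+\rho+\rho^{-1})^9\le M$, and $Q$ is within Prokhorov distance $\varepsilon$ of $Q_\kappa$ for some $\kappa$, which may depend on the data.

Assumption 3.2 concerns only the randomization. We will verify it for every possible data set. Now define
$$\Psi_\pm(h)=\alpha+\mathbb E_u\Big[\frac{h\pm\xi}\rho\,f\Big(\frac{h\pm\eta}\rho\Big)\Big].\tag{3.2}$$
With an independent uniform variable $\zeta$ on $(0,1)$, put
$$L=U-S\,\Psi_+^{-1}(\zeta),\qquad R=U+S\,\Psi_-^{-1}(1-\zeta).\tag{3.3}$$
The following theorem is the main technical result of the paper.

**Theorem 3.1.** *There are $\varepsilon_0,c>0$, depending only on $(\alpha,\delta,M)$, with the following property. If Assumptions 3.1 and 3.2 hold with $\varepsilon\le\varepsilon_0$, then $\Psi_\pm$ are continuous, strictly increasing distribution functions, and*

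*(i) $L\le R$, and the bounds are exact in the sense of (2.1);*

*(ii) $\mathbb E(R-L)\le c\,\mathbb E S$.*

*Moreover:*

*(iii) Let $\beta>0$. For all sufficiently small $\delta$ and every $M$ there is $\varepsilon_1>0$ such that, if B.2 holds with $\varepsilon\le\varepsilon_1$, then on the event $\kappa\ge1-\varepsilon_1$*
$$\mathbb P\Big(\Big|\frac{U-L}S-z_{1-\alpha}\Big|+\Big|\frac{R-U}S-z_{1-\alpha}\Big|>\beta\ \Big|\ \text{data}\Big)\le\beta.$$

*The assertions on $\Psi_\pm$, the inequality $L\le R$ and part (iii) do not require A.1.*

The proof is given in Section 5. Exactness comes from the identity
$$\mathbb P(L>\Delta\mid\text{data})=\alpha+\mathbb E_u\big[(D-\Delta)\,w\big],\qquad w=\frac1{S^u}f\Big(\frac{U^u-\Delta}{S^u}\Big)>0,\tag{3.4}$$
in which the two factors are independent. The main work is to show that the right-hand side is a probability and is monotone in $\Delta$.

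### 3.1 Polynomials of a Gaussian mean

We observe $p$ independent samples. Sample $j$ consists of $m+1$ independent $\mathcal N(\mu_j,\Sigma_j)$ elements $Y_{j,0},\dots,Y_{j,m}$ of $\mathcal H$. All means and covariance operators are unknown. The target is $\psi=b(\mu_1,\dots,\mu_p)$ for a continuous $p$-affine map $b$. A polynomial of a single mean is covered by dividing $p(m+1)$ observations into $p$ samples and using the polar form.

Let $X_j$ be the mean of sample $j$. Choose orthonormal vectors $o_1,\dots,o_m\in\mathbb R^{m+1}$ orthogonal to the constant vector, and put
$$Z_{j,i}=(m+1)^{-1/2}\sum_lo_{il}Y_{j,l}.$$
Then $X_j-\mu_j,Z_{j,1},\dots,Z_{j,m}$ are independent and identically distributed. For $t\in\mathbb R^m$ write $Z_jt=\sum_it_iZ_{j,i}$. The data enter only through the array
$$\mathbf B(t_1,\dots,t_p)=b(X_1+Z_1t_1,\dots,X_p+Z_pt_p)=\sum_{J\subseteq\{1,\dots,p\}}B_J(t_J),$$
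where $B_J$ is multilinear in $t_J$. For constants $\tau,C\ge1$ define
$$U=\mathbf B(0),\qquad S^2=S(\mathbf B)^2=\tau^2\sum_{J\ne\emptyset}C^{2(|J|-1)}m^{-|J|}\|B_J\|^2 .$$
For $p=1$, the normalizer $S$ is $\tau$ times Student's standard error.

Let $u_1,\dots,u_p$ be independent and uniform on the unit sphere of $\mathbb R^m$, and let $P_j$ be the projection onto $u_j^\perp$. The split is
$$D=\mathbf B(u_1/\delta,\dots,u_p/\delta),\qquad\mathbf B^u(t)=\mathbf B(P_1t_1-\delta u_1,\dots,P_pt_p-\delta u_p),$$
with $U^u=\mathbf B^u(0)$ and $S^u=S(\mathbf B^u)$. If $S=0$ we set $L=R=U$.

Let $V=\operatorname{Var}U$. Expanding $U$ in the errors $X_j-\mu_j$ gives orthogonal multilinear terms indexed by sets $I$. We denote their variances by $V_I$, so that $V=\sum_{I\neq\emptyset}V_I$. If $V=0$, then $U=\psi$ almost surely and there is nothing to infer.

**Theorem 3.2.** *There are constants $\tau_0(\alpha,\delta,p,m)$ and $m_0(\alpha,\delta,p)$ such that the following holds. Suppose that either*

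*(a) $m\ge3p+2$, $C=1$ and $\tau\ge\tau_0$, or*

*(b) $m,C\ge m_0$ and $\tau^2=1+\delta^2$.*

*Then, for every $\mathcal H$, every $b$, and all means and covariance operators with $V>0$, the bounds (3.3) are exact and*
$$\mathbb E(R-L)\le c\sqrt V .$$
*The constant $c$ depends only on $(\alpha,\delta,p,m,C,\tau)$.*

*For every $\beta>0$, the constants in (b) can be chosen so that the bounds are $\beta$-efficient, with $\sigma_n=\sqrt V$, along every sequence of models with $\sum_jV_{\{j\}}/V\to1$.*

For example, nine observations from each of two normal populations with unknown variances give an exact interval for the product of the means.

As a second example, take $\psi=\|\theta\|^2$ and a $\mathcal N(\theta,\Sigma)$ sample whose size $n$ is a multiple of $18$. Reduce it to $18$ block means. Then
$$V=4\langle\theta,\Sigma\theta\rangle/n+4\operatorname{tr}(\Sigma^2)/n^2 .$$
The length is therefore of order $1/n$ at $\theta=0$ and at most of order $1/\sqrt n$ elsewhere.

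### 3.2 Smooth functionals of time series

Let $\hat\theta_n(s)$ be an estimator of $\theta\in\mathcal H$ computed from the first $\lfloor sn\rfloor$ observations. Put $K=p(m+1)$ and
$$Y_{n,i}=i\,\hat\theta_n\big(\tfrac iK\big)-(i-1)\,\hat\theta_n\big(\tfrac{i-1}K\big),\qquad i=1,\dots,K,$$
where the second term is zero for $i=1$. We divide these variables into $p$ samples and apply Section 3.1. For $b$ we take the polar form of the Taylor polynomial of $\phi$ of order $p$ at $\hat\theta_n(1)$. To obtain uniform statements, we let the distribution and the parameter $\theta_n$ vary with $n$.

**Assumption 3.3.** For some $r_n\to\infty$, which need not be known,
$$\big(r_n(Y_{n,i}-\theta_n)\big)_{i\le K}\Rightarrow(W_i)_{i\le K},$$
where the $W_i$ are independent $\mathcal N(0,\Sigma)$. In addition, one of the following holds.

C.1 $\mathcal H=\mathbb R^d$, $\Sigma$ is nonsingular and $\theta_n\to\theta_0$. The function $\phi$ is $p$ times continuously differentiable, and its derivatives of orders $1,\dots,p$ do not all vanish at $\theta_0$. We put $v_n=\sum_{l=1}^p\|\phi^{(l)}(\theta_n)\|r_n^{-l}$.

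C.2 $\phi(\theta)=\|\theta\|^2$, $p=2$ and $\Sigma\neq0$. Either $\theta_n=0$, in which case we put $a_n=0$, or there are $a_n>0$ such that the variables $r_n\langle\theta_n,Y_{n,i}-\theta_n\rangle/a_n$ converge, jointly with those above, to variables $N_i$. The pairs $(W_i,N_i)$ are independent, identically distributed and centered Gaussian, with $\operatorname{Var}N_i>0$. We put $v_n=a_n/r_n+r_n^{-2}$.

The first requirement holds whenever $r_ns(\hat\theta_n(s)-\theta_n)$ converges to a Brownian motion, which is the kind of limit theorem underlying [5, 6].

Condition C.2 covers, for instance, the sample mean of a functional time series $c_n\theta+e_t$. Here $c_n>0$ is arbitrary, and $(e_t)$ satisfies an invariance principle with a long-run variance that is positive in the direction $\theta$. One takes $a_n=c_n$.

**Theorem 3.3.** *Choose the constants as in Theorem 3.2 and suppose that Assumption 3.3 holds. Then, with $\psi_n=\phi(\theta_n)$,*
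$$\mathbb P(L>\psi_n)\to\alpha,\qquad\mathbb P(R<\psi_n)\to\alpha,\qquad R-L=O_{\mathbb P}(v_n).$$
*Every subsequence has a further subsequence along which $(U-\psi_n,L-\psi_n,R-\psi_n)/v_n$ converges in distribution to the triple $(U,L,R)$ of a Gaussian model with target $0$ and $V>0$.*

The coverage therefore converges to $1-2\alpha$ uniformly over any class in which every sequence of models has a subsequence satisfying Assumption 3.3. At regular points the limit model is linear, so the efficiency statement of Theorem 3.2 carries over.

**Remark 3.1 (known covariance).** Given one observation $X\sim\mathcal N(\theta,\Gamma)$ with known $\Gamma$, independent noise can be used to generate $K$ independent $\mathcal N(\theta,K\Gamma)$ variables with average $X$. Theorem 3.2 thus provides quantile-unbiased estimators of every nonzero quadratic form, definite or not, in the limit experiment of [3].

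**Remark 3.2 (randomization).** In the Gaussian model, $\zeta$ can be computed from the data. Some $B_{\{j\}}$ is almost surely nonzero. Rotating $Z_j$ preserves the law of the data and the value of $(U,S,\Psi_\pm)$, and it rotates $B_{\{j\}}$. Hence the direction of $B_{\{j\}}$ is uniform and independent of $(U,S,\Psi_\pm)$. Theorem 3.1(iii) shows that $\zeta$ has little influence in the regular case.

## 4 Finite sample properties

For independent data and a bounded kernel, no Gaussian approximation of the data is needed. Let $Y_1,\dots,Y_n$ be independent with an arbitrary common distribution. Let $k$ be a symmetric measurable kernel of order $p$ with $|k|\le1$, and put
$$\psi=\mathbb E\,k(Y_1,\dots,Y_p),\qquad k_1(y)=\mathbb E\,k(y,Y_2,\dots,Y_p),\qquad v^2=\operatorname{Var}k_1(Y_1).$$

Fix an integer $q\ge3$ with $\delta=(q-1)^{-1/2}\le\delta_0$, and let $n\ge pq$. Form $p$ disjoint samples $(Y_{j,i})_{i\le n_0}$ of size $n_0=q\lfloor n/(pq)\rfloor$. Divide each of them into cells of size $q$. For weight vectors $w_1,\dots,w_p\in\mathbb R^{n_0}$ put
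$$\mathbf K(w_1,\dots,w_p)=\sum_{i_1,\dots,i_p}w_{1,i_1}\cdots w_{p,i_p}\,k(Y_{1,i_1},\dots,Y_{p,i_p}).$$

The split $u$ selects one observation from each cell, uniformly and independently. Let $e=(1/n_0,\dots,1/n_0)$ and
$$x_{j,i}=\delta\,\big(q\,\mathbf 1\{Y_{j,i}\text{ is selected}\}-1\big)/n_0 .$$
Then $e+x_j/\delta$ is the uniform weight on the selected observations of sample $j$, and $e-\delta x_j$ is the uniform weight on the others. Define
$$U=\mathbf K(e,\dots,e),\qquad D=\mathbf K\big((e+x_j/\delta)_j\big),\qquad U^u=\mathbf K\big((e-\delta x_j)_j\big).$$

Let $a_{j,i}$ and $a^u_{j,i}$ be obtained from $U$ and $U^u$ by replacing the $j$th weight vector with the $i$th unit vector. Let $T$ be the sum, over all cells, of the unbiased sample variances of the $a_{j,i}$ in the cell. Define $T^u$ in the same way from the $a^u_{j,i}$ of the unselected observations. Finally, put
$$S^2=(1+\delta^2)\frac{qT+C^2}{n_0^2},\qquad (S^u)^2=(1+\delta^2)\frac{qT^u+C^2}{n_0^2}.$$

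**Theorem 4.1.** *There is $C_0(\alpha,p,q)$ such that, for $C\ge C_0$, the bounds (3.3) are exact for every $n\ge pq$, every kernel and every distribution. Moreover,*
$$\mathbb E(R-L)\le c\Big(\frac v{\sqrt n}+\frac1n\Big),$$
*where $c$ depends only on $(\alpha,p,q,C)$.*

*For every $\beta>0$, the constants $q$ and $C$ can be chosen so that the bounds are $\beta$-efficient, with $\sigma_n=pv/\sqrt n$, under every fixed distribution with $v>0$.*

Note that $pv/\sqrt n$ is the asymptotic standard deviation of the ordinary U-statistic. The theorem covers the squared maximum mean discrepancy ($p=2$, with the two samples paired) and the Hilbert–Schmidt independence criterion ($p=4$) for bounded reproducing kernels. In both cases $v=0$ under the classical null hypothesis.

**Remark 4.1.** The constants $\tau_0$, $m_0$ and $C_0$ do not depend on the unknown distribution, the dimension or the sample size. Our proofs establish their existence. We have not computed their values, which may be large, and we report no simulations.

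## 5 Proof of Theorem 3.1

Constants in this section depend only on $(\alpha,\delta,M)$. Put $g(h)=\alpha+hf(h)$ and $\|a\|_*=\sup_h\langle h\rangle^3|a(h)|$. The properties of $f$, $g$ and $G$ used below are collected in Lemma B.1.

Write $\Psi_Q$ for $\Psi_+$, viewed as a function of $Q$. Then $\Psi_-$ corresponds to the law of $(-\xi,-\eta,\rho)$, which satisfies the same conditions. Steps 1 to 3 establish
$$c\langle h\rangle^{-3}\le\Psi_\pm'(h)\le c^{-1}\langle h\rangle^{-3},\qquad\Psi_+(h)+\Psi_-(-h)\le1.\tag{5.1}$$
We will use the fact that a function $a$ which vanishes at $\pm\infty$ satisfies
$$|a(h)|\le c\|a'\|_*\langle h\rangle^{-2}.\tag{5.2}$$

*Step 1: a representation of the density.* With $x=(h+\eta)/\rho$,
$$\Psi_+(h)=\mathbb E_u\,g(x)+\mathbb E_u\big[(\xi-\eta)\rho^{-1}f(x)\big].\tag{5.3}$$
Under either B.1 or B.2,
$$\mathbb E_u\big((\xi-\eta)/\rho\big)^2\le c.\tag{5.4}$$
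The function $f$ is bounded and vanishes at infinity. By dominated convergence, the second term in (5.3) tends to $0$ as $|h|\to\infty$. Hence $\Psi_+(-\infty)=0$ and $\Psi_+(\infty)=1$.

We may differentiate under the expectation, because $\rho^{-1}+|\xi-\eta|\rho^{-2}$ is integrable. By A.2 we have $\mathbb E_u(\xi-\eta)=0$, and therefore
$$\Psi_+'=\mathbb E_u\big[A_1+(\xi-\eta)A_2\big],\qquad A_1(h)=\rho^{-1}g'(x),\quad A_2(h)=\rho^{-2}f'(x)-f'(h).\tag{5.5}$$
The subtraction of $f'(h)$ is essential, since $f'$ alone decays only like $h^{-2}$.

Note that
$$\langle h\rangle\le\sqrt2\,\langle\eta\rangle\max(1,\rho)\langle x\rangle .$$
The partial derivatives of $A_2$ with respect to $\eta$ and $\rho$ are $\rho^{-3}f''(x)$ and $-\rho^{-3}g''(x)$. Both are bounded by $c\rho^{-3}\langle x\rangle^{-3}$, and $A_2=0$ at $(\eta,\rho)=(0,1)$. Integrating along the segment from $(0,1)$ to $(\eta,\rho)$ gives the second of the bounds
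$$\|A_1\|_*\le c\langle\eta\rangle^3(\rho^2+\rho^{-1}),\qquad\|A_2\|_*\le c\,(|\eta|+|\rho-1|)\langle\eta\rangle^3(1+\rho^{-3}).\tag{5.6}$$
The first follows directly from $g'(x)\le c\langle x\rangle^{-3}$.

The partial derivatives of $A_1$ are $\rho^{-2}g''(x)$ and $-\rho^{-2}(g'(x)+xg''(x))$. They too are locally bounded in $\|\cdot\|_*$. Thus $A_1$ and $A_2$ are continuous functions of $(\eta,\rho)\in\mathbb R\times(0,\infty)$ for this norm.

*Step 2: condition B.1.* Let $\varepsilon\le1$. By Markov's inequality, $\rho\ge(2M)^{-1/3}$ with probability at least $1/2$. On this event $\langle x\rangle\le c\langle h\rangle$. Since $g'(x)\ge c\langle x\rangle^{-3}$ and $1-g(x)-g(-x)\ge c\langle x\rangle^{-2}$ for all $x$, we obtain
$$\mathbb E_uA_1(h)\ge c\langle h\rangle^{-3},\qquad\mathbb E_u[g(x)+g(-x)]\le1-c\langle h\rangle^{-2}.$$
By (5.6),
$$\|\mathbb E_uA_1\|_*\le c,\qquad\|\mathbb E_u(\xi-\eta)A_2\|_*\le c\varepsilon .$$
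In view of (5.2), the second term in (5.3) is at most $c\varepsilon\langle h\rangle^{-2}$ in absolute value. The same holds for $\Psi_-(-h)$, whose first term is $\mathbb E_ug(-x)$. This proves (5.1) for small $\varepsilon$.

*Step 3: condition B.2.* Under $Q_\kappa$ we have $\xi-\eta=(\delta+\delta^{-1})\Lambda$ and $\eta=-\delta\Lambda$. Gaussian integration by parts gives
$$\mathbb E[(\xi-\eta)f(h+\eta)]=-\kappa\,\mathbb Ef'(h+\eta).$$
Stein's equation says that $g-f'=G$. Hence
$$\Psi_{Q_\kappa}(h)=(1-\kappa)\,\mathbb E\,g(h+\eta)+\kappa\,\mathbb E\,G(h+\eta).\tag{5.7}$$
Here $\eta$ is centered normal with variance at most $1$. By Lemma B.1 and the symmetry of $\eta$, we have, uniformly in $\kappa$,
$$c\langle h\rangle^{-3}\le\Psi'_{Q_\kappa}(h)\le c^{-1}\langle h\rangle^{-3},\qquad\Psi_{Q_\kappa}(h)+\Psi_{Q_\kappa}(-h)\le1-c\langle h\rangle^{-2}.\tag{5.8}$$

We claim that
$$\sup\|\Psi'_Q-\Psi'_{Q_\kappa}\|_*\to0\qquad\text{as }\varepsilon\to0,\tag{5.9}$$
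where the supremum is over all pairs $(Q,\kappa)$ that satisfy B.2 and give $\xi$ and $\eta$ mean zero.

To see this, take any sequence of such pairs with $\varepsilon\to0$. Pass to a subsequence along which $\kappa\to\kappa_0$. Then $Q\Rightarrow Q_{\kappa_0}$, and by Skorokhod's representation we may assume that the triples converge almost surely. The integrand in (5.5) is continuous for $\|\cdot\|_*$. By (5.6), its norm is at most $c(|\xi|+|\eta|+\rho+\rho^{-1})^8$, which is uniformly integrable by B.2. Therefore $\|\Psi'_Q-\Psi'_{Q_{\kappa_0}}\|_*\to0$. The same argument applies to the laws $Q_\kappa$, and (5.9) follows.

The law $Q_\kappa$ is unchanged when the signs of $\xi$ and $\eta$ are reversed. So (5.2), (5.8) and (5.9) give (5.1) for small $\varepsilon$.

*Step 4: exactness.* By (5.1), the functions $\Psi_\pm$ are continuous, strictly increasing distribution functions. With $h=(U-\Delta)/S$,
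$$\{L>\Delta\}=\{\zeta<\Psi_+(h)\},\qquad\{R<\Delta\}=\{1-\zeta<\Psi_-(-h)\}.$$
These events are disjoint for every $\Delta$, again by (5.1). Hence $L\le R$. Substituting $h$ into (3.2) gives (3.4).

We have $|(D-\Delta)w|\le1+c|\xi-\eta|/\rho$, so the product is integrable by (5.4). For fixed $u$, its factors are independent by A.1. Unless $D=\Delta$ almost surely, it follows that $w$ is integrable and that the product has expectation $(\psi-\Delta)\,\mathbb E[w\mid u]$. If $D=\Delta$ almost surely, then $\psi=\Delta$ and the product is zero.

Since $w>0$, integration over $u$ shows that $\mathbb P(L>\Delta)-\alpha$ has the sign of $\psi-\Delta$. The argument for $R$ is the same, with $\Delta-D$ in place of $D-\Delta$. This proves (i).

*Step 5: length.* Given the data, $(U-L)/S$ and $(R-U)/S$ have distribution functions $\Psi_+$ and $\Psi_-$. Their first absolute moments are bounded by (5.1), which proves (ii).

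By (5.7), $\Psi_{Q_1}$ is the distribution function of $z+\delta T_F+\delta(1+\delta^2)^{-1/2}N$, where $T_F\sim F$ is independent of $N$. As $\delta\to0$, this law tends to the point mass at $z_{1-\alpha}$. For fixed $\delta$, (5.7) and (5.9) show that $\Psi_\pm\to\Psi_{Q_1}$ uniformly as $\varepsilon\to0$ and $\kappa\to1$. This proves (iii). ∎

## Appendix A Proofs of main statements

### A.1 Proof of Theorem 3.2

*Assumption 3.1.* For fixed $u$, the elements $X_j+Z_ju_j/\delta$, $X_j-\delta Z_ju_j$ and $Z_jP_j$ are jointly Gaussian and uncorrelated, hence independent. The statistic $D$ depends only on elements of the first kind, and $\mathbf B^u$ only on the other two. Since $b$ is $p$-affine and the samples are independent, $\mathbb E[D\mid u]=\psi$. This is A.1. Condition A.2 follows from $\mathbb E_uu_j=0$.

Each entry of $B_J$ has second moment $\sum_{I\supseteq J}V_I$. Therefore
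$$\mathbb E\,m^{-|J|}\|B_J\|^2=\sum_{I\supseteq J}V_I,\qquad\mathbb ES^2\le cV.\tag{A.1}$$

If $V>0$, some entry of some $B_{\{j\}}$ is not almost surely zero. This entry is a continuous $p$-affine function of $p$ independent Gaussian elements. Choose a point of their joint support at which it is nonzero, and replace the coordinates of this point by the random elements one at a time. At each step we obtain, conditionally, a real Gaussian variable which is not identically zero, and hence is almost surely nonzero. Thus $S>0$ almost surely.

*Bounds for the ratios.* Fix any array $\mathbf B$ with $S>0$. In this part of the proof, $c$ depends only on $p$ and $\delta$. For $J\neq\emptyset$ put
$$\nu_J=\tau C^{|J|-1}m^{-|J|/2}\|B_J\|/S,$$
and define $\nu_J^u$ in the same way with $B_J^u$ in place of $B_J$. Then $\sum\nu_J^2=1$ and $\sum(\nu^u_J)^2=\rho^2$.

Let $P_J$ apply the projections $P_j$ in the slots $j\in J$. Put $\omega_J=\|P_JB_J\|/\|B_J\|$, with $\omega_J=1$ if $B_J=0$, and let $\omega=\min_J\omega_J$. Let $\gamma$ be the maximum of $1$ and of the ratios
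$$m^{|I\setminus J|/2}\,\|B_I(u_{I\setminus J},\cdot)\|/\|B_I\|,\qquad J\subsetneq I,\ B_I\ne0,$$
where $J=\emptyset$ is allowed. Clearly $\gamma\le m^{p/2}$.

Lemma B.2 gives the following facts, uniformly in $\mathbf B$:

- Every moment of $\gamma$ is bounded uniformly in $m$.
- For $\ell\ge2$, the moment $\mathbb E_u\omega^{-\ell}$ is bounded uniformly in $m>\ell+1$.
- $\omega\to1$ in probability as $m\to\infty$.

Expanding $\mathbf B^u$ gives
$$B_J^u=P_J\Big[B_J+\sum_{I\supsetneq J}(-\delta)^{|I\setminus J|}B_I(u_{I\setminus J},\cdot)\Big],$$
so that
$$|\nu_J^u-\omega_J\nu_J|\le\frac\gamma C\sum_{I\supsetneq J}\nu_I.\tag{A.2}$$
In particular,
$$\omega-c\gamma/C\le\rho\le1+c\gamma/C.\tag{A.3}$$
Inequality (A.2) also gives $\nu_J\le\omega^{-1}(\rho+\gamma\sum_{I\supsetneq J}\nu_I)$. By downward induction on $|J|$, we get $\nu_J\le c\rho\,\omega^{-1}(\gamma/\omega)^{p-|J|}$. Since $\sum\nu_J^2=1$,
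$$\rho^{-1}\le c\,\omega^{-p}\gamma^{p-1}.\tag{A.4}$$
In particular, $S^u>0$ for almost every $u$.

Next,
$$\xi=\sum_{J\ne\emptyset}\delta^{-|J|}\frac{B_J(u_J)}S,\qquad\eta=\sum_{J\ne\emptyset}(-\delta)^{|J|}\frac{B_J(u_J)}S,\qquad\frac{|B_J(u_J)|}S\le\frac{\gamma}{\tau C^{|J|-1}} .$$
With $\Lambda_m=\sum_jB_{\{j\}}(u_j)/S$, this yields
$$|\xi|+|\eta|\le c\gamma/\tau,\qquad|\xi-\Lambda_m/\delta|+|\eta+\delta\Lambda_m|\le c\gamma/C.\tag{A.5}$$

*Case (a).* Here $m$ is fixed, $\gamma$ is bounded and $3p<m-1$. By (A.3) and (A.4), both $\rho$ and $\mathbb E_u\rho^{-3}$ are bounded by a constant $M$ that does not depend on $\mathbf B$ or $\tau$. By (A.5), condition B.1 holds with $\varepsilon\le\varepsilon_0$ once $\tau$ is large.

*Case (b).* For $m\ge18p+2$ and $C\ge1$, the moment bound in B.2 follows from (A.3) to (A.5) and the Cauchy–Schwarz inequality. The constant $M$ does not depend on $(\mathbf B,m,C)$.

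The variable $\Lambda_m$ has the law of $\tau^{-1}\sum_j\nu_{\{j\}}\sqrt m\,u_{j,1}$, where $u_{j,1}$ is the first coordinate of $u_j$. The variables $\sqrt m\,u_{j,1}$ converge to independent standard normal variables. Put $\kappa=\sum_j\nu_{\{j\}}^2$. By (A.3) and (A.5), the Prokhorov distance between $Q$ and $Q_\kappa$ tends to zero as $\min(m,C)\to\infty$, uniformly in $\mathbf B$. So B.2 holds with arbitrarily small $\varepsilon$.

In both cases, Theorem 3.1 and (A.1) give exactness and the bound on the length.

*Efficiency.* Fix the constants and let $\sum_jV_{\{j\}}/V\to1$. By (A.1), the terms of $S^2$ with $|J|\ge2$ are $o_{\mathbb P}(V)$. Up to errors $o_{\mathbb P}(\sqrt V)$, the entries of the $B_{\{j\}}$ are independent $\mathcal N(0,V_{\{j\}})$ variables. Hence
$$\frac{S^2}V=(1+\delta^2)\sum_j\frac{V_{\{j\}}}V\,\frac{\chi^2_{m,j}}m+o_{\mathbb P}(1),$$
with independent chi-squared variables, and $\kappa\to1$ in probability. The sum has mean tending to $1$ and variance at most $2/m$.

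Now apply Theorem 3.1(iii) with a sufficiently small multiple of $\beta$. Choose first $\delta$ small, and then $m$ and $C$ large. ∎

### A.2 Proof of Theorem 3.3

The verification of A.2 and Assumption 3.2 in Section A.1 holds for every array with $S>0$. So $L$ and $R$ are well defined for arbitrary data. They are equivariant under shifts and positive rescalings of $\mathbf B$.

They are also continuous in $\mathbf B$ on $\{S>0\}$, for fixed $\zeta$. Indeed, the integrand of (3.2) is continuous in $\mathbf B$ for almost every $u$, and it is uniformly integrable by (5.4). Thus $\Psi_\pm(h)$ is continuous in $\mathbf B$. Since these distribution functions are strictly increasing, their quantiles are continuous as well.

It therefore suffices to show that, along subsequences, $(\mathbf B-\psi_n)/v_n$ converges in distribution to the array of a Gaussian model with target $0$ and $V>0$. The continuous mapping theorem then gives the last assertion. The limiting bounds have no atoms, so the other assertions follow from Theorem 3.2.

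Under C.1, let $\phi_y$ be the Taylor polynomial of order $p$ at $y$. Polar forms commute with affine changes of variable. Hence $(\mathbf B-\psi_n)/v_n$ is the array of the polynomial
$$w\mapsto v_n^{-1}\big\{\phi_{\hat\theta_n(1)}(\theta_n+w/r_n)-\psi_n\big\},$$
computed from the data $r_n(Y_{n,i}-\theta_n)$.

The estimator $\hat\theta_n(1)$ is the average of the $Y_{n,i}$, so $\hat\theta_n(1)-\theta_n=O_{\mathbb P}(r_n^{-1})$. By Taylor's theorem and the continuity of $\phi^{(p)}$, the $l$th derivative of $\phi_{\hat\theta_n(1)}$ at $\theta_n$ is $\phi^{(l)}(\theta_n)+o_{\mathbb P}(r_n^{l-p})$ for $0\le l\le p$. Also $v_n\ge cr_n^{-p}$ for large $n$. The coefficients of the polynomial above therefore differ by $o_{\mathbb P}(1)$ from those of
$$\pi_n(w)=v_n^{-1}\sum_{l=1}^p\frac{\phi^{(l)}(\theta_n)(w,\dots,w)}{l!\,r_n^l}.$$
We have $\pi_n(0)=0$ and $\sum_{l\ge1}\|\pi_n^{(l)}(0)\|=1$. Along a subsequence, $\pi_n$ converges to a nonconstant polynomial which vanishes at $0$. As $\Sigma$ is nonsingular, the corresponding Gaussian model has $V>0$.

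Under C.2 we have $b(y,y')=\langle y,y'\rangle$ and
$$b(y,y')-\psi_n=\langle\theta_n,y-\theta_n\rangle+\langle\theta_n,y'-\theta_n\rangle+\langle y-\theta_n,y'-\theta_n\rangle .$$
Along a subsequence, $a_n/(r_nv_n)\to\lambda\in[0,1]$. The normalized array then converges to that of the biaffine map
$$\big((w,t),(w',t')\big)\mapsto\lambda(t+t')+(1-\lambda)\langle w,w'\rangle$$
on $\mathcal H\oplus\mathbb R$, with data $(W_i,N_i)$. If $\theta_n=0$, take $N_i=0$ and $\lambda=0$. The linear and bilinear parts are orthogonal, and at least one of them has positive variance. So $V>0$. ∎

### A.3 Proof of Theorem 4.1

Given $u$, the statistic $D$ depends only on the selected observations and has mean $\psi$. The pair $(U^u,S^u)$ depends only on the unselected ones. This is A.1. Condition A.2 holds because $\mathbf K$ is multilinear and the $x_j$ are independent and centered.

To verify B.2, fix the data and let $C\ge1$. Write $\|\cdot\|_\ell$ for the $L^\ell$ norm with respect to $u$, where $\ell\ge2$. Constants depend only on $(p,q,\ell)$.

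*The estimators.* Suppose that $(y_i)$ is independent of $x_j$. Given $(y_i)$, the sum $\sum_ix_{j,i}y_i$ consists of $n_0/q$ independent centered terms, one for each cell. The Marcinkiewicz–Zygmund and Minkowski inequalities give
$$\Big\|\sum_ix_{j,i}y_i\Big\|_\ell\le c\,n_0^{-1/2}\max_i\|y_i\|_\ell .$$
Iterating this bound over the samples and using $|k|\le1$, we obtain
$$\|\mathbf K(x_J,e,\dots,e)\|_\ell\le c\,n_0^{-|J|/2},\qquad\|a^u_{j,i}-a_{j,i}\|_\ell\le c\,n_0^{-1/2},\tag{A.6}$$
where $x_J$ occupies the slots in $J$.

Put $\Lambda_n=S^{-1}\sum_{j,i}x_{j,i}a_{j,i}$. Since $S\ge C/n_0$, expanding $D$ and $U^u$ gives
$$\|\xi-\Lambda_n/\delta\|_\ell+\|\eta+\delta\Lambda_n\|_\ell\le c/C .$$
The contribution of a cell to $\Lambda_n$ is $\delta q/(n_0S)$ times the deviation of the selected $a_{j,i}$ from the cell mean. These contributions are independent, centered and bounded by $c/C$. Their total variance is
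$$\frac{qT}{n_0^2S^2}=\frac\kappa{1+\delta^2},\qquad\text{where }\ \kappa=\frac{qT}{qT+C^2}.$$
By Rosenthal's inequality, $\|\Lambda_n\|_\ell\le c$. By Lindeberg's theorem, the Prokhorov distance between the law of $\Lambda_n$ and $\mathcal N(0,\kappa/(1+\delta^2))$ tends to zero as $C\to\infty$, uniformly in $n$ and in the data.

*The normalizer.* Define $T^0$ like $T^u$, but with $a_{j,i}$ in place of $a^u_{j,i}$. Put
$$\rho_0^2=\frac{qT^0+C^2}{qT+C^2}.$$
The variable $T^0$ is a sum of independent terms with values in $[0,2]$. The sample variance is unbiased under sampling without replacement, so $\mathbb E_uT^0=T$. Consequently,
$$\operatorname{Var}_u(\rho_0^2)\le2q/C^2,\qquad\|T^0\|_\ell\le c(1+T),\qquad\mathbb P_u(T^0\le T/2)\le e^{-T/16},$$
where the last two bounds are Rosenthal's and Chernoff's inequalities.

We always have $\rho_0^{-2}\le1+qT$, and $\rho_0^{-2}\le2$ when $T^0>T/2$. Thus $\|\rho_0\|_\ell+\|\rho_0^{-1}\|_\ell\le c$. Moreover, $\rho_0\to1$ in probability as $C\to\infty$, uniformly.

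By the triangle inequality,
$$|\sqrt{T^u}-\sqrt{T^0}|\le\gamma,\qquad\text{where }\ \gamma^2=\sum_{j,i}(a^u_{j,i}-a_{j,i})^2,$$
and $\|\gamma\|_\ell\le c$ by (A.6). It follows that
$$|\rho-\rho_0|\le\sqrt q\,\gamma/C,\qquad\rho^{-1}\le\rho_0^{-1}(1+\sqrt q\,\gamma).$$
So B.2 holds with a constant $M$ that does not depend on $n$, $C$ or the data, and with $\varepsilon\to0$ as $C\to\infty$. Theorem 3.1 gives exactness for $C\ge C_0$.

*The length.* Given $Y_{j,i}$, the variable $a_{j,i}$ is an average over the other $p-1$ samples, with mean $k_1(Y_{j,i})$ and variance at most $c/n_0$. Define $T^1$ like $T$, with $k_1(Y_{j,i})$ in place of $a_{j,i}$. Then
$$\mathbb E(\sqrt T-\sqrt{T^1})^2\le c,\qquad\mathbb E(qT^1)=pn_0v^2 .$$
Since $n_0\ge n/(2p)$, we obtain $\mathbb ES\le c(v/\sqrt n+C/n)$. Theorem 3.1(ii) gives the bound on the length.

For a fixed distribution with $v>0$, the law of large numbers gives $qT/(pn_0)\to v^2$ in probability. Hence $\kappa\to1$ and $S/\sigma_n\to(1+\delta^2)^{1/2}$ in probability. The efficiency statement follows from Theorem 3.1(iii), on choosing first $q$ and then $C$ large. ∎

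## Appendix B Some technical results and auxiliary statements

**Lemma B.1.** *The function $f$ in (3.1) is smooth and positive. With $g(h)=\alpha+hf(h)$, we have $g-f'=G$, and:*

*(i) $|f^{(l)}(h)|\le c\langle h\rangle^{-1-l}$ for $l=0,1,2$, and $|g''(h)|\le c\langle h\rangle^{-4}$;*

*(ii) each of $a=g$ and $a=G$ is a distribution function satisfying*
$$c\langle h\rangle^{-3}\le a'(h)\le c^{-1}\langle h\rangle^{-3},\qquad1-a(h)-a(-h)\ge c\langle h\rangle^{-2}.$$

*Proof.* Direct calculation gives
$$F'(x)=\frac{2F(x)(1-F(x))}{\langle x\rangle},\qquad1-F(x)-F(-x)=\frac3{8x^2+9}.$$
The product $F(1-F)$ lies between two constant multiples of $\langle x\rangle^{-2}$. By induction, $|F^{(l)}(x)|\le c_l\langle x\rangle^{-2-l}$ for $l\ge1$. Since $z\ge0$, we have $G(h)+G(-h)\le F(h/\delta)+F(-h/\delta)$. This proves (ii) for $G$.

Writing (3.1) as
$$f(h)=e^{h^2/2}\int_h^\infty(G(y)-\alpha)e^{-y^2/2}\,dy$$
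shows that $f$ is smooth and that $f'=hf-(G-\alpha)$. Because $\mathbb EG(N)=\alpha$, we also have
$$f(h)=\int_0^\infty\big(\alpha-G(h-t)\big)e^{ht-t^2/2}\,dt.\tag{B.1}$$
Positivity follows from (3.1) if $G(h)\ge\alpha$, and from (B.1) otherwise.

For $h\ge1$,
$$f(h)-\frac{1-\alpha}h=\int_0^\infty\Big[(1-\alpha)(e^{-t^2/2}-1)-(1-G(h+t))e^{-t^2/2}\Big]e^{-ht}\,dt .$$
We differentiate under the integral and use $|e^{-t^2/2}-1|\le t^2/2$ together with $\int_0^\infty t^je^{-ht}dt=j!\,h^{-j-1}$. This shows that the $l$th derivative of the right-hand side is $O(h^{-3-l})$. By (B.1), the $l$th derivative of $f(h)+\alpha/h$ is likewise $O(|h|^{-3-l})$ for $h\le-1$. These estimates give (i), the upper bound on $g'$, and the limits $g(-\infty)=0$ and $g(\infty)=1$.

For the lower bound on $g'$, let
$$H(h)=\int_0^\infty e^{-ht-t^2/2}dt=\frac{1-\Phi(h)}{\Phi'(h)} .$$
It satisfies $H'=hH-1$ and $H''=H+hH'$. Put
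$$I_-(h)=\int_{-\infty}^h\Phi\,dG,\qquad I_+(h)=\int_h^\infty(1-\Phi)\,dG .$$
We claim that
$$f(h)=H(h)I_-(h)+H(-h)I_+(h).$$
When the right-hand side is differentiated, the terms containing $G'$ cancel. Since $I_--I_+=G-\alpha$, it solves Stein's equation. It is also bounded on $[0,\infty)$, and two solutions differ by a multiple of $e^{h^2/2}$. This proves the claim. It follows that
$$g'(h)=H''(h)I_-(h)+H''(-h)I_+(h).$$
Both terms are positive. For $h\ge0$ we have
$$H''(h)=\int_0^\infty t^2e^{-ht-t^2/2}dt\ge c\langle h\rangle^{-3},$$
as well as $I_-(h)\ge I_-(0)>0$ and $I_+(-h)\ge I_+(0)>0$. Hence $g'(h)\ge c\langle h\rangle^{-3}$ for all $h$.

Finally, let $h\ge0$. By (3.1), (B.1) and the inequality $G(y)+G(-y)\le1$,
$$g(h)+g(-h)\le2\alpha(1-hH(h))+hH(h).$$
Therefore
$$1-g(h)-g(-h)\ge(1-2\alpha)(1-hH(h))=(1-2\alpha)\int_0^\infty te^{-ht-t^2/2}dt\ge c\langle h\rangle^{-2}.\qquad∎$$

**Lemma B.2.** *Let $A\neq0$ be a tensor over $\mathbb R^m$ and let $J$ be a set of its slots. Let $u_j$, $j\in J$, be independent and uniform on the unit sphere, and let $y$ have the law of one coordinate of $u_j$. Then, for $\ell\ge2$,*
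$$\mathbb E\Big(\frac{m^{|J|/2}\|A(u_J,\cdot)\|}{\|A\|}\Big)^\ell\le(\mathbb E|N|^\ell)^{|J|},\qquad\mathbb E\Big(\frac{\|A\|}{\|P_JA\|}\Big)^\ell\le\big(\mathbb E(1-y^2)^{-\ell/2}\big)^{|J|}.$$
*The last expectation is finite for $m>\ell+1$ and decreases to $1$ as $m\to\infty$.*

*Proof.* By successive conditioning, it suffices to treat a single slot $j$. Write the nonzero fibres of $A$ in this slot as $\|A\|\sqrt{\pi_i}\,e_i$, with unit vectors $e_i$ and $\sum_i\pi_i=1$. Then
$$\frac{\|A(u_j,\cdot)\|^2}{\|A\|^2}=\sum_i\pi_i\langle u_j,e_i\rangle^2,\qquad\frac{\|P_jA\|^2}{\|A\|^2}=\sum_i\pi_i\big(1-\langle u_j,e_i\rangle^2\big).$$
Jensen's inequality bounds the two moments by $\mathbb E(\sqrt m|y|)^\ell$ and $\mathbb E(1-y^2)^{-\ell/2}$.

The variable $N$ has the law of $y\chi_m$, where $\chi_m$ is an independent chi variable. Since $\mathbb E\chi_m^\ell\ge m^{\ell/2}$, we get $\mathbb E(\sqrt m|y|)^\ell\le\mathbb E|N|^\ell$.

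The variable $1-y^2$ has the $\mathrm{Beta}((m-1)/2,1/2)$ distribution, which gives finiteness. The representation $y^2=N_1^2/\sum_{i\le m}N_i^2$, with independent standard normal $N_i$, gives monotonicity in $m$. The limit follows by dominated convergence. ∎
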